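\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\ls}{\lesssim}

\begin{document}

\title[A short proof of weighted elliptic estimates]{A short proof of the weighted elliptic estimates for a mixed boundary system on a corner domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Ming's weighted estimates for the mixed Dirichlet--Neumann problem on a plane corner domain. It covers all contact angles $\om\in(0,\pi/2)$, the whole range of weights, and surfaces in $W^{l,\infty}$ or $H^{l-1/2}$, with constants polynomial in the norm of the surface. The proof uses one product-rule identity twice. It needs no Laplace transform, no straightening of the corner and no dyadic decomposition.
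\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the two-dimensional corner domain
\[
\Om=\{(x,z)\,|\,x>0,\ b(x)<z<\eta(x)\},
\]
with top $\Ga_t=\{z=\eta(x),\,x>0\}$ and bottom $\Ga_b=\{z=b(x),\,x>0\}$. The function $b$ is fixed and smooth with bounded derivatives, and $b(x)=-\gamma x$ for $x\le x_0$, where $\gamma,x_0>0$. We assume $\eta(0)=0$, so that the two curves meet at $X_c=(0,0)$ with the contact angle $\om=\arctan\eta'(0)+\arctan\gamma$. The depth satisfies
\begin{equation}\label{depth}
\kappa\rho(x)\le \eta(x)-b(x)\le H,\qquad\hbox{where}\quad \rho(x)=\frac{x}{1+x},
\end{equation}
for some $\kappa,H>0$. The Dirichlet--Neumann operator for water waves on a beach is defined through the system
\[
\mbox{(MBVP)}\quad\left\{\begin{array}{l}
\Delta u=h\qquad\hbox{in}\quad\Om,\\
u|_{\Ga_t}=f,\qquad \p_{n_b}u|_{\Ga_b}=g,
\end{array}\right.
\]
where $n_b$ is the outward unit normal. Its solutions are in general singular at $X_c$. Ming \cite[Theorem 1.1]{M} estimated them to any order in weighted spaces, with constants controlled by the norm of $\eta$. Our aim is a simpler proof of that theorem.

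\medskip
We first recall the existing approaches. The classical one goes back to Kondrat'ev \cite{K}; see also Grisvard \cite{G} and Kozlov, Maz'ya and Rossmann \cite{KMR}. It is the one followed in \cite{M}. Starting from the $H^2$ theory of Ming and Wang \cite{MW}, one straightens the corner, takes a Laplace transform in $\log r$, and shifts a contour. The estimate then comes from the isomorphism theorem on a cone and a perturbation argument. The later paper \cite{M2} develops weighted estimates on a strip, which is reached by a conformal map.

There is also a variational approach. B\u acu\c t\u a, Nistor and Zikatanov \cite{BNZ} and Ammann, Gro\ss e and Nistor \cite{AGN} combine a Hardy--Poincar\'e inequality with a weighted regularity theorem. The well-posedness result in \cite{AGN} includes mixed conditions, for smooth geometry and for weights in an interval of unspecified size. Sharp exponents can be reached by using the best constant in Wirtinger's inequality, as in Kondrat'ev and Oleinik \cite{KO} and Borsuk and Kondratiev \cite{BK}. See Chernetskii \cite{C} for sharp estimates for the mixed problem near an angular point.

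In both approaches, higher derivatives are usually handled by cutting the domain into infinitely many pieces, proving uniform estimates on the rescaled pieces, and summing. This is done with a dyadic partition in \cite{KMR,CDN,M}, and through manifolds of bounded geometry in \cite{AGN}.

\medskip
Here we only compute the equation satisfied by $\zeta v$, where $v$ is the solution minus a lifting of $f$, and we choose $\zeta$ in two ways.

Firstly, $\zeta$ is a truncated power of the distance to $X_c$. Testing with $\zeta v$ gives the first-order estimate on all of $\Om$ at once. This step is Agmon's weighted energy identity \cite{A} combined with the Wirtinger method of \cite{KO,BK}, and its idea is not new.

Secondly, $\zeta$ is a power of $\rho$ times one of two cut-off functions that separate $\Ga_t$ from $\Ga_b$ all the way to $X_c$. Extended by zero, $\zeta v$ solves a pure Dirichlet problem below the graph of $\eta$, or a pure Neumann problem above the graph of $b$. These problems have neither a corner nor a weight. So the ordinary half-plane estimate replaces the weighted regularity theorem, together with its partition, rescaling and summation. We prove this estimate too, using a regularizing change of variables as in Lannes \cite{L}.

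\medskip
The theorem reads as follows. The spaces $V^k_s$ are defined in Section 2.

\begin{theorem}[Mixed boundary]\label{main}
Let $l\ge2$ be an integer, $\om\in(0,\pi/2)$ and $\beta\in[0,2]$. Assume one of the following:
\begin{itemize}
\item[(i)] $\eta\in W^{l,\infty}(\R^+)$, and set $M=1+\|\eta'\|_{W^{l-1,\infty}(\R^+)}$;
\item[(ii)] $l\ge3$ and $\eta\in H^{l-1/2}(\R^+)$, and set $M=1+\|\eta\|_{H^{l-1/2}(\R^+)}$.
\end{itemize}
Let $u\in H^2(\Om)$ solve \textup{(MBVP)} with
\[
h\in V^{l-2}_{l-2+\beta}(\Om),\qquad f\in V^{l-1/2}_{l-2+\beta}(\Ga_t),\qquad g\in V^{l-3/2}_{l-2+\beta}(\Ga_b).
\]
Then $u\in V^l_{l-2+\beta}(\Om)$ and
\[
\|u\|_{V^l_{l-2+\beta}(\Om)}\le CM^N\Big(\|h\|_{V^{l-2}_{l-2+\beta}(\Om)}+\|f\|_{V^{l-1/2}_{l-2+\beta}(\Ga_t)}+\|g\|_{V^{l-3/2}_{l-2+\beta}(\Ga_b)}\Big),
\]
where $N=N(l,\beta)$ and $C=C(l,\beta,\om,\kappa,H,b)$. More generally, the same holds whenever $\om\in(0,\pi)$ and
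\begin{equation}\label{range}
|\beta-1|<\frac{\pi}{2\om}.
\end{equation}
\end{theorem}

\begin{remark}
The lower bound in \eqref{depth} and the bounds on the derivatives of $b$ are implicit in \cite{M}, where the coefficients of the flattened problem contain $(\eta-b)^{-1}$ and $b'$. Section 4.2 shows that the dependence on $\kappa$ cannot be removed. The norms in \cite{M} are written in charts, and Section 4.1 checks that they are equivalent to ours with constants of the form $CM^N$.
\end{remark}

\subsection{Organization of the paper}
Section 2 contains the definitions and three elementary lemmas. Theorem \ref{main} is proved in Section 3. Section 4 compares our formulation with that of \cite{M}, and is not used in the proof.

\subsection{Notations}\

\noindent - Functions are real valued, $\|\cdot\|$ is the $L^2$ norm, and $(r,\theta)$ are polar coordinates at $X_c$.

\noindent - $X\ls Y$ means $X\le CM^NY$, with $C,N$ as in Theorem \ref{main}. It includes the assertion that $X$ is finite when $Y$ is. We write $X\simeq Y$ if $X\ls Y\ls X$.

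\noindent - We assume \eqref{range} throughout. It holds for every $\beta\in[0,2]$ when $\om<\pi/2$.

\noindent - We use freely the Lax--Milgram lemma and the usual embedding, interpolation, extension and trace theorems for unweighted Sobolev spaces.

\section{Weighted Sobolev spaces on the corner domain}

\subsection{Weighted spaces and transformations of domains}
In both cases of the theorem,
\begin{equation}\label{holder}
|\eta'(x)|\le CM,\qquad |\eta'(x)-\eta'(0)|\le CMx^{1/2}.
\end{equation}
Hence $\rho\le\min(r,1)\ls\rho$ and $\eta-b\ls\rho$ on $\Om$, so $\rho$ can serve as the distance to the corner. For an integer $k\ge0$ and a real $s$, the space $V^k_s=V^k_s(\Om)$ consists of the functions with finite norm
\[
\|w\|_{V^k_s}=\sum_{j\le k}\|\rho^{s-k+j}\na^jw\|.
\]
Clearly $V^{k+1}_{s}\subset V^k_{s-1}\subset V^k_s$. Since $\rho\le1$ and $|\na^j\rho^s|\le C\rho^{s-j}$, Leibniz's rule gives
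\begin{align}
\|\zeta w\|_{H^k(\Om)}&\ls\|w\|_{V^k_s}\qquad\hbox{if}\quad|\na^j\zeta|\ls\rho^{s-j}\ \hbox{ for }j\le k,\label{VtoH}\\
\|w\|_{V^{k+1}_s}&\ls\|\rho^sw\|_{H^{k+1}(\Om)}+\|w\|_{V^k_{s-1}}.\label{HtoV}
\end{align}

Extend $\eta$ to $\R$ with a comparable norm. Then $\Om$ lies in each of the two domains
\[
D_t=\{(x,z)\in\R^2\,|\,z<\eta(x)\},\qquad D_b=\{(x,z)\in\R^2\,|\,z>b(x)\},
\]
which have no corner. They are the images of the half-planes $\{y<0\}$ and $\{y>0\}$ under maps
\begin{equation}\label{T}
T(x,y)=(x,\sigma(x,y)),\qquad \sigma_y\ge1.
\end{equation}
For $D_b$ we take $\sigma=b(x)+y$. For $D_t$ we take $\sigma=\eta(x)+y$ in case (i). In case (ii) we choose $\tilde\eta$ with $\tilde\eta(x,0)=\eta(x)$ and $\|\tilde\eta\|_{H^l(\R^2)}\le CM$, and take $\sigma=\tilde\eta+(1+\|\tilde\eta_y\|_{L^\infty})y$.

\subsection{Traces on the boundary}
For $\Ga=\Ga_t$ or $\Ga_b$ and $k\ge1$, the space $V^{k-1/2}_s(\Ga)$ is the space of traces of $V^k_s$. As in \cite{M}, it carries the quotient norm
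\[
\|f\|_{V^{k-1/2}_s(\Ga)}=\inf\big\{\|F\|_{V^k_s}\,\big|\,F|_\Ga=f\big\}.
\]
Our spaces of test functions are
\[
E(\Om)=\{\vp\in H^1(\Om)\,|\,\vp|_{\Ga_t}=0\},\qquad E(D_t)=H^1_0(D_t),\qquad E(D_b)=H^1(D_b).
\]
In each of them, \emph{the functions vanishing near $X_c$ are dense}. Indeed, bounded functions are dense by truncation. Multiply such a function by the cut-off which is $0$ for $r<\eps^2$, $1$ for $r>\eps$, and affine in $\log r$ in between. The gradient of this cut-off tends to $0$ in $L^2$ as $\eps\to0$, so the product converges in $H^1$.

\subsection{Some preliminaries}
The first lemma is the only place where condition \eqref{range} is used.

\begin{lemma}\label{hardy}
There are $\mu=\mu(\beta,\om)\in[0,1)$ and $\delta\in(0,1]$, with $\delta\gtrsim1$, such that every $\vp\in E(\Om)$ satisfies
\[
|\beta-1|\,\|\vp/r\|_{L^2(\Om\cap\{r<\delta\})}\le\mu\|\na\vp\|,\qquad\|\vp/\rho\|\ls\|\na\vp\|.
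\]
\end{lemma}

\begin{proof}
We use Wirtinger's inequality: if $\phi\in H^1(0,L)$ vanishes at one endpoint, then $\|\phi\|\le\frac{2L}{\pi}\|\phi'\|$. On the vertical segments of $\Om$, which have length $\eta-b\ls\rho$, it gives the second estimate.

For the first, fix $\om'\in(\om,\pi)$ with $\mu:=2\om'|\beta-1|/\pi<1$. Take $\delta=cM^{-2}$ with $c\le\min(1,x_0)$ so small that, by \eqref{holder}, $|\eta(x)/x-\eta'(0)|<\om'-\om$ for $0<x\le\delta$. Then $\Om\cap\{r<\delta\}$ lies in the sector
\[
\{r<\delta,\ 0<\theta+\arctan\gamma<\om'\}.
\]
Extend $\vp$ by zero across $\Ga_t$ to this sector. Wirtinger's inequality in $\theta$, integrated against $dr/r$, bounds the $L^2$ norm of $\vp/r$ on the sector by $\frac{2\om'}{\pi}\|r^{-1}\p_\theta\vp\|\le\frac{2\om'}{\pi}\|\na\vp\|$.
\end{proof}

The other two lemmas are standard and do not involve the corner. We prove them in order to obtain polynomial constants. To treat (i) and (ii) together, put $\nu=\max(4,2l-2)$ and call a function $m$ \emph{admissible} if
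\[
\|m\|_{L^\infty}+\sum_{j=1}^{l-1}\|\na^jm\|_{L^\infty+L^{\nu/j}}\ls1.
\]
This holds if $\|m\|_{W^{l-1,\infty}}\ls1$. By Sobolev embedding, it also holds if $l\ge3$ and $\|m\|_{H^{l-1}}\ls1$. By the Leibniz and chain rules and H\"older's inequality, sums and products of admissible functions are admissible, and so is $1/m$ if $m$ is admissible and $m\gtrsim1$.

We call a bi-Lipschitz map $T$ admissible if the entries of $DT$ are admissible and $\det DT\gtrsim1$. The entries of $(DT)^{-1}$ are then admissible too. The maps \eqref{T} are admissible.

\begin{lemma}\label{product}
Let $m$ be an admissible function and $T$ an admissible map on a half-plane $\Pi$. Then
\begin{align}
\|[\p^\alpha,m]w\|&\ls\|w\|_{H^{k-1/2}(\Pi)}&&\hbox{for }1\le|\alpha|\le k\le l-1,\label{comm}\\
\|mw\|_{H^k(\Pi)}&\ls\|w\|_{H^k(\Pi)}&&\hbox{for }0\le k\le l-1,\label{mult}\\
\|w\circ T\|_{H^k(\Pi)}&\simeq\|w\|_{H^k(T(\Pi))}&&\hbox{for }0\le k\le l.\label{comp}
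\end{align}
\end{lemma}

\begin{proof}
The commutator is a sum of terms $\na^im\,\na^jw$ with $i\ge1$ and $i+j\le k$. If $i=1$, the first factor is in $L^\infty+L^4$ and the second is in $H^{1/2}\subset L^2\cap L^4$. If $i\ge2$, the first is in $L^\infty+L^2$ and the second is in $H^{3/2}\subset L^2\cap L^\infty$. This proves \eqref{comm}, and \eqref{mult} follows.

For $k\le1$, \eqref{comp} is a change of variables. Since $\na(w\circ T)=(DT)^t(\na w)\circ T$, \eqref{mult} gives $\|\na(w\circ T)\|_{H^k}\simeq\|(\na w)\circ T\|_{H^k}$ for $k\le l-1$. So \eqref{comp} follows by induction.
\end{proof}

\begin{lemma}[Domains without corner]\label{flat}
Let $D=D_t$ or $D_b$, and $1\le k\le l-1$. Suppose that $U\in E(D)\cap H^k(D)$, $q\in H^{k-1}(D)$ and $p\in H^k(D)^2$ satisfy
\[
\int_D\na U\cdot\na\vp=\int_D(q\vp+p\cdot\na\vp)\qquad\hbox{for all }\vp\in E(D).
\]
Then $\|U\|_{H^{k+1}}\ls\Lambda:=\|U\|_{H^k}+\|q\|_{H^{k-1}}+\|p\|_{H^k}$.
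\end{lemma}

\begin{proof}
Let $T:\Pi\to D$ be the map \eqref{T}, and let $E=H^1_0(\Pi)$ or $H^1(\Pi)$ correspond to $E(D)$. Then $W=U\circ T\in E$ satisfies
\begin{equation}\label{W}
\int_\Pi(A\na W\cdot\na\vp+W\vp)=\int_\Pi(Q\vp+P\cdot\na\vp)\qquad\hbox{for all }\vp\in E,
\end{equation}
where
\[
A=\begin{pmatrix}\sigma_y&-\sigma_x\\-\sigma_x&(1+\sigma_x^2)/\sigma_y\end{pmatrix},\qquad Q=W+\sigma_y\,q\circ T,\qquad P=\sigma_y(DT)^{-1}(p\circ T).
\]
By Lemma \ref{product}, $\|Q\|_{H^{k-1}}+\|P\|_{H^k}\ls\Lambda$, and it suffices to prove $\|W\|_{H^{k+1}}\ls\Lambda$. The matrix $A$ is admissible and positive with determinant $1$, so its eigenvalues are $\simeq1$. Taking $\vp=W$ in \eqref{W} gives
\begin{equation}\label{energy}
\|W\|_{H^1}\ls\|Q\|+\|P\|.
\end{equation}

Suppose first that $W\in H^{k+1}$, and put $K=\Lambda+\|W\|_{H^{k+1/2}}$. Then $\p_x^kW\in E$ solves \eqref{W} with $(Q,P)$ replaced by
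\[
\big(0,\ \p_x^kP-(\p_x^{k-1}Q,0)-[\p_x^k,A]\na W\big).
\]
By \eqref{energy} and \eqref{comm}, $\|\na\p_x^kW\|\ls K$. Next apply $\p^\alpha$, with $|\alpha|=k-1$, to the equation $\na\cdot A\na W=W-Q+\na\cdot P$. By \eqref{comm},
\[
\big\|(A_{11}\p_x^2+2A_{12}\p_x\p_y+A_{22}\p_y^2)\p^\alpha W\big\|\ls K.
\]
As $A_{22}\gtrsim1$, induction on the number of $y$-derivatives gives $\|W\|_{H^{k+1}}\ls K$. The interpolation inequality
\[
\|W\|_{H^{k+1/2}}\le C\|W\|_{H^{k+1}}^{1-1/(2k)}\|W\|_{H^1}^{1/(2k)},
\]
Young's inequality and \eqref{energy} now give $\|W\|_{H^{k+1}}\ls\Lambda$.

In general, mollify $A$ on $\R^2$. The matrices $A_\eps$ are admissible and elliptic, uniformly in $\eps$. Let $W_\eps\in E$ solve \eqref{W} with $A_\eps$ and the same $Q,P$. All derivatives of $A_\eps$ are bounded, so $W_\eps\in H^{k+1}$ by Nirenberg's method of translations \cite[\S9.6]{B}. (That method is the computation above, run by induction on $k$ with one $\p_x$ replaced by a difference quotient. For smooth coefficients the commutators only involve the $H^k$ norm.) Thus $\|W_\eps\|_{H^{k+1}}\ls\Lambda$ uniformly in $\eps$. By \eqref{energy}, $\|W_\eps-W\|_{H^1}\ls\|(A_\eps-A)\na W\|\to0$, so the bound passes to $W$.
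\end{proof}

\section{Estimates for the mixed boundary problem}

Let $u$ be as in Theorem \ref{main}. Choose any $F\in V^l_{l-2+\beta}$ and $G\in V^{l-1}_{l-2+\beta}$ with $F|_{\Ga_t}=f$ and $G|_{\Ga_b}=g$. Put $\tilde G=(1+b'(x)^2)^{1/2}G$ and
\[
v=u-F,\qquad q=-h-\p_z\tilde G,\qquad p=-\na F-(0,\tilde G).
\]
Then $v|_{\Ga_t}=0$ and
\begin{equation}\label{data}
\mathcal D:=\|q\|_{V^{l-2}_{l-2+\beta}}+\|p\|_{V^{l-1}_{l-2+\beta}}\ls\|h\|_{V^{l-2}_{l-2+\beta}}+\|F\|_{V^l_{l-2+\beta}}+\|G\|_{V^{l-1}_{l-2+\beta}}.
\end{equation}
Let $\vp\in E(\Om)$ vanish near $X_c$. Integration along vertical segments gives $\int_{\Ga_b}g\vp\,ds=-\int_\Om\p_z(\tilde G\vp)$. So Green's formula for $u$ becomes
\[
\int_\Om\na v\cdot\na\vp=\int_\Om(q\vp+p\cdot\na\vp).
\]
Now let $\zeta$ be bounded and Lipschitz outside every neighborhood of $X_c$. Replacing $\vp$ by $\zeta\vp$, we obtain the identity on which the proof rests:
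\begin{equation}\label{key}
\int_\Om\na(\zeta v)\cdot\na\vp=\int_\Om(q_\zeta\vp+p_\zeta\cdot\na\vp),
\end{equation}
where
\[
q_\zeta=\zeta q+(p-\na v)\cdot\na\zeta,\qquad p_\zeta=\zeta p+v\na\zeta.
\]
It holds for every $\vp\in H^1(\Om)$ which vanishes near $X_c$ and satisfies $\zeta\vp|_{\Ga_t}=0$.

\subsection{Lower-order regularity}

\begin{proposition}\label{low}
One has $v\in V^1_{\beta-1}$ and $\|v\|_{V^1_{\beta-1}}\ls\mathcal D$.
\end{proposition}

\begin{proof}
Put $a=\beta-1$, so that $\|\rho^{a+1}q\|+\|\rho^ap\|\le\mathcal D$. Take $\mu,\delta$ from Lemma \ref{hardy}, and for $n\ge1$ set
\[
\zeta=\min\big(n,\ \min(r,\delta)^a\big),\qquad w=\zeta v.
\]
Uniformly in $n$,
\[
\zeta\ls\rho^a,\qquad |\na\zeta|\le|a|\,\frac{\zeta}{r}\,\mathbf 1_{\{r<\delta\}}\le|a|\,\frac{\zeta}{\rho}.
\]

We first check that $w\in E(\Om)$. If $a\le0$, then $F\in V^1_a\subset H^1(\Om)$, so $v\in E(\Om)$, and $\zeta$ is bounded and Lipschitz. If $a>0$, then near $X_c$ the function $u\in H^2$ is bounded and $\rho^{a-1}$ is square integrable. So $u$ and $v$ belong to $V^1_a$, and again $w\in E(\Om)$.

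Lemma \ref{hardy} now gives
\begin{equation}\label{absorb}
\|v\na\zeta\|\le\mu\|\na w\|,\qquad\|\zeta\na v\|\le2\|\na w\|,\qquad\|w/\rho\|\ls\|\na w\|.
\end{equation}
In particular $\rho q_\zeta$ and $p_\zeta$ are in $L^2$. By Lemma \ref{hardy} and density, \eqref{key} holds for all $\vp\in E(\Om)$. Take $\vp=w$. Since $v\na\zeta\cdot\na w-w\na v\cdot\na\zeta=v^2|\na\zeta|^2$, we get
\[
\|\na w\|^2-\|v\na\zeta\|^2=\int_\Om\big((\zeta q+p\cdot\na\zeta)w+\zeta p\cdot\na w\big)\ls\mathcal D\,\big(\|w/\rho\|+\|\na w\|\big).
\]
By \eqref{absorb} this gives $(1-\mu^2)\|\na w\|\ls\mathcal D$, and then $\|\zeta\na v\|+\|\zeta v/\rho\|\ls\mathcal D$. As $n\to\infty$, $\zeta$ increases to $\min(r,\delta)^a\simeq\rho^a$. Monotone convergence ends the proof.
\end{proof}

\subsection{Higher-order regularity}

\begin{proposition}\label{high}
Let $1\le k\le l-1$ and $s=k-1+\beta$. If $v\in V^k_{s-1}$, then $v\in V^{k+1}_s$ and
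\[
\|v\|_{V^{k+1}_s}\ls\mathcal D+\|v\|_{V^k_{s-1}}.
\]
\end{proposition}

\begin{proof}
Fix $\chi\in C^\infty(\R)$ with $\chi=1$ on $(-\infty,1/3]$ and $\chi=0$ on $[2/3,\infty)$. Set
\[
\tau=\frac{z-b(x)}{\kappa\rho(x)},\qquad\zeta_b=\rho^s\chi(\tau),\qquad\zeta_t=\rho^s\big(1-\chi(\tau)\big).
\]
We have $\tau=0$ on $\Ga_b$, and $\tau\ge1$ on $\Ga_t$ by \eqref{depth}. Thus $\zeta_t$ vanishes near $\Ga_b$, and $\zeta_b$ vanishes near $\Ga_t$. Where $0\le\tau\le1$ one has $|\na^j\tau|\le C\rho^{-j}$. Hence both $\zeta=\zeta_t$ and $\zeta=\zeta_b$ satisfy $|\na^j\zeta|\le C\rho^{s-j}$ for $j\le l$. Applying \eqref{VtoH} to $\zeta$ with the exponent $s$, and to $\na\zeta$ with the exponent $s-1$, we find
\[
\|\zeta v\|_{H^k}+\|q_\zeta\|_{H^{k-1}}+\|p_\zeta\|_{H^k}\ls\|q\|_{V^{k-1}_s}+\|p\|_{V^k_s}+\|v\|_{V^k_{s-1}}\le\mathcal D+\|v\|_{V^k_{s-1}}.
\]

Let $(\zeta,D)$ be $(\zeta_t,D_t)$ or $(\zeta_b,D_b)$. The point $X_c$ lies on $\p D$, and the part of $\p\Om$ inside the open set $D$ is $\Ga_b$ or $\Ga_t$, respectively. Since $\zeta$ vanishes near that part, $\zeta v$, $q_\zeta$ and $p_\zeta$ extend by zero to $D$ with the same Sobolev norms. Moreover $\zeta v\in E(D)$, because $v|_{\Ga_t}=0$.

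Every $\vp\in E(D)$ satisfies $\zeta\vp|_{\Ga_t}=0$. So \eqref{key}, with $D$ in place of $\Om$, holds for the $\vp\in E(D)$ vanishing near $X_c$, and by density for all $\vp\in E(D)$. Lemma \ref{flat} gives
\[
\|\zeta v\|_{H^{k+1}}\ls\mathcal D+\|v\|_{V^k_{s-1}}.
\]
Since $\zeta_t+\zeta_b=\rho^s$, the same bound holds for $\|\rho^sv\|_{H^{k+1}(\Om)}$. We conclude by \eqref{HtoV}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Proposition \ref{low}, followed by Proposition \ref{high} for $k=1,\dots,l-1$, gives $v\in V^l_{l-2+\beta}$ with $\|v\|_{V^l_{l-2+\beta}}\ls\mathcal D$. Write $u=v+F$, use \eqref{data}, and take the infimum over $F$ and $G$. \qed

\section{Some remarks on the formulation}

\subsection{Norms defined by charts}
The norm of $V^k_s(\Om)$ used in \cite{M} is
\begin{equation}\label{chart}
\|(\chi_cw)\circ T_c\|_{V^k_s(\mathcal K)}+\|((1-\chi_c)w)\circ T_R\|_{H^k(R)}.
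\end{equation}
Here $\mathcal K$ is the tangent cone at $X_c$, with the weight $r$, and $T_c$ maps $\mathcal K$ to $\Om$ near $X_c$. The map
\[
T_R(x,y)=\big(x,\ b(x)+y(\eta(x)-b(x))\big)
\]
is defined on a half-strip $R=\{x>x_1,\ 0<y<1\}$. The function $\chi_c$ is a cut-off near $X_c$ of sufficiently small size. We take this size to be a small multiple of a negative power of $M$, so that $x_1\gtrsim1$ and $\|\chi_c\|_{W^{l,\infty}}\ls1$. Other choices give the same space, with constants depending on $\chi_c$ as they do in \cite{M}. We claim that \eqref{chart} is $\simeq\|w\|_{V^k_s}$ for $k\le l$. The same then holds for the trace norms, which are quotient norms.

Lemma \ref{product} holds, with the same proof, on a half-strip and on a truncated cone of radius $\simeq1$. On the latter, \eqref{VtoH} and \eqref{HtoV} hold with $r$ in place of $\rho$, and give
\[
\|w\|_{V^k_s}\simeq\sum_{j\le k}\|r^{s-k+j}w\|_{H^j}.
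\]
Hence \eqref{mult} holds for $V^k_s$. The induction proving \eqref{comp} then applies to $V^k_s$ as well, for admissible maps with $r\circ T\simeq r$. So it remains to check that the charts are admissible. The condition on $r$ will hold because $T_c$ fixes $X_c$ and has bi-Lipschitz constant $\ls1$.

\smallskip
\emph{Case} (i). The map $T_R$ is admissible by \eqref{depth}. Up to linear maps determined by $\mathcal K$, the map $T_c$ is
\[
(x,y)\mapsto(x-y+\xi(y),\,y),
\]
where $\xi$ is the local inverse of $\eta(x)+\gamma x$. Its Jacobian is $1$. By \eqref{depth} and \eqref{holder}, $\eta'+\gamma\ge\kappa/2$ on an initial interval of length $\simeq1$. On its image $\|\xi\|_{W^{l,\infty}}\ls1$, so $T_c$ is admissible.

\smallskip
\emph{Case} (ii). On the same interval $\xi^{(l-1)}=(m_1\eta^{(l-1)}+m_2)\circ\xi$ with $\|m_i\|_{H^1}\ls1$. In one dimension, $H^{1/2}$ is preserved by multiplication by $H^1$ functions and by bi-Lipschitz substitutions. Hence $\|\xi\|_{H^{l-1/2}}\ls1$, and after a cut-off $\xi$ is the trace on the diagonal of some $\tilde\xi$ with $\|\tilde\xi\|_{H^l}\ls1$. In this case \cite{M} replaces $\xi(y)$ in $T_c$ by $\tilde\xi(\eps x+(1-\eps)y,y)$. For a small $\eps\simeq1$ the Jacobian is at least $1/2$, so this chart is admissible.

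The map $T_R$ is to be regularized in the same way, replacing $\eta(x)$ by $\tilde\eta(x,\eps(1-y))$. Its Jacobian is then at least $\eta-b-2\eps\|\tilde\eta_y\|_{L^\infty}$, so it is admissible for a small $\eps\simeq1$. This regularization is not written out in \cite{M}, but it is needed for the statement. Indeed, if $u\in C_0^\infty(\Om)$ equals $z$ on an open set, then the unregularized $u\circ T_R$ is no smoother than $\eta$ there.

\subsection{The lower bound on the depth}
The estimate of \cite{M} cannot hold with a constant independent of $\kappa$. Let $b$ be constant on an interval $I$ away from the corner. For small $d>0$, take surfaces $\eta_d$ which agree near $X_c$, are bounded in every $H^m(\R^+)$, and equal $b+d$ on $I$. With $y=(z-b)/d$ and $0\ne\vartheta\in C_0^\infty(I)$, put
\[
u=\vartheta(x)\cos(x/d)\cosh y.
\]
We use the norms \eqref{chart}, which for these functions are Sobolev norms in $(x,y)$. The $H^l(R)$ norm of $u$ is at least $cd^{-l}$. On the other hand $g=0$, and
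\[
h=\big(\vartheta''\cos(x/d)-2d^{-1}\vartheta'\sin(x/d)\big)\cosh y
\]
is $O(d^{1-l})$ in $H^{l-2}(R)$. The trace $f$ has the extension $\vartheta(x)\cos(x/d)e^{(y-1)/d}\cosh1$, which is $O(d^{1/2-l})$ in $H^l(R)$. So the constant in the estimate is at least $cd^{-1/2}$, although $M$ stays bounded.

\begin{thebibliography}{99}

\bibitem{A} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Mathematical Notes 29, Princeton University Press, 1982.

\bibitem{AGN} B. Ammann, N. Gro\ss e and V. Nistor, Analysis and boundary value problems on singular domains: an approach via bounded geometry, arXiv:1812.09898.

\bibitem{BNZ} C. B\u acu\c t\u a, V. Nistor and L. Zikatanov, Regularity and well posedness for the Laplace operator on polyhedral domains, arXiv:math/0410207.

\bibitem{BK} M. Borsuk and V. Kondratiev, \emph{Elliptic Boundary Value Problems of Second Order in Piecewise Smooth Domains}, North-Holland Mathematical Library 69, Elsevier, 2006.

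\bibitem{B} H. Brezis, \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}, Springer, 2011.

\bibitem{C} V. A. Chernetskii, Unimprovable estimates for solutions of a mixed problem for linear elliptic equations of the second order in a neighborhood of an angular point, \emph{Ukr. Mat. Zh.} 49 (1997), 1529--1542.

\bibitem{CDN} M. Costabel, M. Dauge and S. Nicaise, Analytic regularity for linear elliptic systems in polygons and polyhedra, arXiv:1002.1772.

\bibitem{G} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem{K} V. A. Kondrat'ev, Boundary value problems for elliptic equations in domains with conical or angular points, \emph{Trans. Moscow Math. Soc.} 16 (1967), 227--313.

\bibitem{KO} V. A. Kondrat'ev and O. A. Oleinik, Boundary-value problems for partial differential equations in non-smooth domains, \emph{Russian Math. Surveys} 38 (1983), no.~2, 1--86.

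\bibitem{KMR} V. A. Kozlov, V. G. Maz'ya and J. Rossmann, \emph{Elliptic Boundary Value Problems in Domains with Point Singularities}, Mathematical Surveys and Monographs 52, American Mathematical Society, 1997.

\bibitem{L} D. Lannes, Well-posedness of the water-waves equations, \emph{J. Amer. Math. Soc.} 18 (2005), 605--654.

\bibitem{M} M. Ming, Weighted elliptic estimates for a mixed boundary system related to the Dirichlet-Neumann operator on a corner domain, arXiv:1901.08205.

\bibitem{M2} M. Ming, A priori energy estimate with decay in weighted norms for the water-waves problem with contact points, arXiv:2401.00377.

\bibitem{MW} M. Ming and C. Wang, Elliptic estimates for the Dirichlet--Neumann operator on a corner domain, \emph{Asymptot. Anal.} 104 (2017), 103--166.

\end{thebibliography}

\end{document}
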